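\documentclass[oribibl]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\real}{\mathbb{R}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\coin}{\mathrm{coin}}
\newcommand{\ty}[1]{\mathtt{#1}}

\begin{document}

\title{Stochastic Context-Free Games, Reachability, and the Complexity of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the complexity of approximating the optimal probability of reaching a target symbol in a stochastic context-free grammar in which some nonterminals are controlled by a maximizing or a minimizing player. This is the quantitative reachability problem for stochastic BPA games (equivalently, 1-exit recursive simple stochastic games), and in the one-player case for 1-exit recursive Markov decision processes.

We show that the value of such a game with $n$ nonterminals can be approximated within $\epsilon$ in time $(2/\epsilon)^{2^{O(n^3)}}$, with no assumption about the grammar. We also show that no non-trivial approximation is possible in polynomial time: it is EXPTIME-hard to distinguish games whose value is close to $1$ from games whose value is close to $0$. With only one player, maximizing or minimizing, this remains PSPACE-hard. By contrast, the one-player problem is known to be in P-time for termination, and for reachability in branching processes.
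\end{abstract}

\section{Introduction}

A \emph{stochastic context-free grammar} (SCFG) can be read as a recursive probabilistic program: the sentential form is the call stack, and its leftmost nonterminal is being executed. Etessami, Stewart and Yannakakis \cite{ESY13} studied the probability that an SCFG generates a string in a given regular language, as a step towards model checking such programs. They showed how to approximate it in P-time when the critical depth of the grammar is bounded.

Programs also make choices that are not random. If the rules of some nonterminals are chosen by a player Max, and those of some others by a player Min, we obtain a \emph{stochastic context-free game}. These are the same as \emph{stochastic BPA games} \cite{BBKO11} and \emph{1-exit recursive simple stochastic games} \cite{EY15}. With one player they are \emph{1-exit recursive Markov decision processes} (1-RMDPs). Once there is a player, model checking general linear-time properties is undecidable \cite{EY15}. We consider the most basic pattern, namely that a designated symbol is eventually produced:

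\emph{Given a stochastic context-free game, a set of target symbols and $\epsilon>0$, compute within $\epsilon$ the probability, under optimal play, that the leftmost derivation reaches a target symbol.}

The difficulty is that the best choice at a nonterminal depends on the whole stack below it. Suppose that Max may either erase $A$ or rewrite it to $AC$, and that $C$ becomes a target or is erased, with probability $1/2$ each. The value of $A$ is $1$, but Max approaches it only by building longer and longer stacks.

\medskip
\noindent{\bf Previous Work.}
The \emph{termination} objective is well understood. Its values form the least fixed point (LFP) of a finite system of max/min probabilistic polynomial equations, and both players have optimal strategies that ignore the stack \cite{EY15}. The values can be approximated in P-time for SCFGs \cite{ESY12} and for 1-RMDPs, and in TFNP for games \cite{ESY12b}. For \emph{branching} MDPs, where all nonterminals are rewritten simultaneously, reachability values can be approximated in P-time as well \cite{ESY18}.

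For reachability under leftmost derivation, the published results are qualitative. The existence of a strategy that reaches the target almost surely can be decided in P-time for 1-RMDPs \cite{BBFK08}, and in NP$\,\cap\,$coNP for games \cite{BBKO11}. The latter paper leaves the quantitative problem open. The contrast with the branching case is discussed in \cite{ESY18,EM20}. We know of no published upper bound for approximating the value, even with one player.

\medskip
\noindent{\bf Our Results.}
We give an explicit upper bound, and we show that the P-time results above cannot be extended to this problem.
\begin{itemize}
\item The value can be approximated within $\epsilon$ in time $(2/\epsilon)^{2^{O(n^3)}}$ (Theorem \ref{thm:upper}). This is doubly exponential in the input size, and polynomial in $1/\epsilon$ for each fixed game.
\item For every fixed $\delta\in(0,1/2)$, it is EXPTIME-hard to distinguish value $\geq 1-\delta$ from value $\leq\delta$ (Theorem \ref{thm:games}). So, unconditionally, no P-time algorithm achieves any fixed additive error below $1/2$.
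\item The same gap problem is PSPACE-hard for maximizing 1-RMDPs, and for minimizing 1-RMDPs (Theorem \ref{thm:mdp}).
\end{itemize}
The bounds do not match: for games they are one exponential apart. We do not address exact comparison of the value with a threshold.

We now sketch the approach. Each nonterminal $A$ has a \emph{value function} $f_A$, which maps the value of the stack below $A$ to the value of the whole stack. (Values as functions of the exit rewards are also used in \cite{HPS22}.) Our algorithm computes these functions from below on a grid, with a test for termination with probability $1$ to deal with critical behavior. The work lies in bounding the mesh of the grid. We first prove that wherever $f_A(x)>x$, the function $f_A$ contracts at a rate that is only singly exponentially small. This bounds how long Max needs to spend building a stack. We then slide a concave distortion of the computed functions down until it touches the true ones, and derive a contradiction at the point of contact. The sliding argument follows the pattern of comparison proofs for monotone numerical schemes \cite{BS91}.

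For the lower bounds we let a nonterminal call itself in such a way that its value is decided by the sign of a doubly exponentially small quantity. Amplification of such quantities, by a different mechanism, also underlies the PosSLP-hardness results of \cite{EY09} and the bad example of \cite{ESY13}.

The paper is organized as follows. Section 2 has definitions and background. Section 3 gives the contraction theorem, Section 4 the algorithm, and Section 5 the lower bounds. Proofs are in the Appendix.

\section{Definitions and Background}

A \emph{stochastic context-free game} $G$ has a set $V$ of $n$ nonterminals. Each $A\in V$ has one of the following types.
\begin{enumerate}
\item Type $\ty E$: $A$ is erased.
\item Type $\ty T$: $A$ is a target.
\item Type $\ty Q$: $A$ has the single rule $A\to BC$.
\item Type $\ty R$, $\ty{Max}$ or $\ty{Min}$: $A$ has two rules $A\to B$ and $A\to C$. One of them is chosen by a fair coin, by Max, or by Min, respectively.
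\end{enumerate}
We call $B,C\in V$ the \emph{children} of $A$. A play starts from a word in $V^*$ and always rewrites the leftmost symbol. Max wins if a target becomes leftmost. Plays that empty the word, or go on forever without this happening, are won by Min. Strategies may use the whole history and randomization. Every $\alpha\in V^*$ has a value $\val(\alpha)$, and $\val$ is the LFP of the usual Bellman equations on $V^*$ \cite{BBKO11}. A maximizing (minimizing) 1-RMDP has no nonterminal of type $\ty{Min}$ (of type $\ty{Max}$).

This normal form is no restriction. Long rules and multi-way choices can be split, and rational probabilities can be simulated by fair coins with polynomial overhead \cite{ZP96}. A regular set of target configurations, given by a DFA that reads the stack from the bottom, is handled by recording the state of the DFA in each symbol \cite{BBKO11}.

For a family $k=(k_A)_{A\in V}$ of functions from $\real$ to $[0,1]$, define $F(k)$ by
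\[
F(k)_A(x)=\begin{cases}
\min(1,\max(0,x)) & \text{type }\ty E,\\
1 & \text{type }\ty T,\\
k_B(k_C(x)) & \text{type }\ty Q,\\
\frac12(k_B(x)+k_C(x)) & \text{type }\ty R,\\
\max(k_B(x),k_C(x)) & \text{type }\ty{Max},\\
\min(k_B(x),k_C(x)) & \text{type }\ty{Min}.
\end{cases}
\]
Let $f^{(0)}=0$ and $f^{(j+1)}=F(f^{(j)})$.

\begin{proposition}\label{prop:basic}
The functions $f^{(j)}$ increase to a fixed point $f$ of $F$, and:
\begin{itemize}
\item[(i)] All $f^{(j)}_A$ and $f_A$ are nondecreasing, $1$-Lipschitz, and constant on $(-\infty,0]$ and on $[1,\infty)$.
\item[(ii)] $f_A(tx)\geq t f_A(x)$ for all $t,x\in[0,1]$.
\item[(iii)] $\val(\alpha)=f_\alpha(0)$, where $f_{A_1\cdots A_m}:=f_{A_1}\circ\cdots\circ f_{A_m}$.
\end{itemize}
\end{proposition}

By adding a start symbol, it suffices to approximate the numbers $f_A(0)$. We write $g_A(x):=f_A(x)-x$. By (i), $g_A$ is nonincreasing and $1$-Lipschitz.

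\medskip
\noindent{\bf Termination games.}
For $U\subseteq V$, let $q^U\in[0,1]^V$ be the LFP of the following system. If $A\in U$, or $A$ has type $\ty E$ or $\ty T$, then $q_A=1$. Otherwise $q_A$ is the product, average, maximum or minimum of $q_B$ and $q_C$, for types $\ty Q$, $\ty R$, $\ty{Max}$ and $\ty{Min}$ respectively.

\begin{proposition}[\cite{EY09,EY15,ESY12}]\label{prop:term}
One can decide in time $2^{O(n)}$ whether $q^U_A=1$. If $q^U_A<1$, then $q^U_A\leq 1-2^{-O(n^2)}$.
\end{proposition}

Indeed, by \cite{EY15} both players have optimal strategies that fix one child for each controlled nonterminal. Fixing a pair of such strategies leaves a probabilistic polynomial system $P$ of size $|P|=O(n^2)$. The coordinates of its LFP that equal $1$ can be found in P-time \cite{EY09}, and the others are at most $1-2^{-4|P|}$ (\cite{ESY12}, Theorem 3.12).

\begin{lemma}\label{lem:sound}
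Let $y\in[0,1]$. If $f_B(y)\geq y$ for all $B\in U$, and $q^U_A=1$, then $f_A(y)\geq y$.
\end{lemma}

\section{Contraction of Value Functions}

If $f_A(x)>x$, then Max gains by pushing $A$ onto a stack of value $x$. Repeated pushes drive the value up towards the least fixed point of $f_A$. We need to know that this convergence is geometric, at a rate that does not depend on how small the gain is. Let $\kappa_n:=(24(n+1))^{-n}$.

\begin{theorem}\label{thm:slope}
If $f_A(x)>x$, then $f_A$ is $(1-\kappa_n)$-Lipschitz on $(-\infty,x]$.
\end{theorem}

For a word $\alpha$ of length between $1$ and $n$, the function $f_\alpha$ is the value function of a nonterminal in a game with at most $2n$ nonterminals. So we obtain:

\begin{corollary}\label{cor:words}
Let $1\leq|\alpha|\leq n$, and let $\theta$ be the least fixed point of $f_\alpha$. Then $f_\alpha(x)-x\geq\kappa_{2n}(\theta-x)$ for all $x\leq\theta$.
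\end{corollary}

\section{Rounded Value Iteration on a Grid}

\begin{definition}[Grid iteration, with mesh $\eta$]
Let $1/\eta$ be an integer and let $Y=\{0,\eta,2\eta,\ldots,1\}$. We keep a table of numbers $k_A(y)\in Y$, for $A\in V$ and $y\in Y$, initially all $0$. As long as one of the following updates increases an entry, we perform it.
\begin{enumerate}
\item Set $k_A(y)$ to $F(k)_A(y)$, rounded down to $Y$.
\item For $y>0$, set $k_A(y)$ to $k_A(y-\eta)$.
\item If $q^U_A=1$ for $U=\{B\mid k_B(y)\geq y\}$, set $k_A(y)$ to $y$.
\end{enumerate}
\end{definition}

There are at most $n(1+1/\eta)^2$ updates. By Proposition \ref{prop:basic} and Lemma \ref{lem:sound}, each of them preserves the inequality $k\leq f$. The third update matters for critical grammars, where the first two only approach the identity function.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that the following holds. Let $0<\epsilon\leq1$, let $\lambda\in(\epsilon/4,\epsilon/2]$ be a power of $1/2$, let $M=2^{Cn^2}$, and let $\eta=\frac14\lambda^{M^{n+1}}$. Then the final table of grid iteration satisfies
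\[
k_A(y)\leq f_A(y)\leq k_A(y)+\epsilon\qquad\text{for all }A\in V,\ y\in Y.
\]
Thus the value can be approximated within $\epsilon$ in time $(2/\epsilon)^{2^{O(n^3)}}$, in the standard Turing model of computation.
\end{theorem}

The proof is in Appendix B. We conjugate $k$ by a strictly concave map, which gives a family $h\geq f$ that touches $f$ at some level $c$. Concavity leaves slack at every random choice whose two outcomes have noticeably different values. We then follow a proof, by value iteration, of the fact that $f$ exceeds a level slightly below $c$. Theorem \ref{thm:slope} lets us shorten this proof to exponential depth. Along the shortened proof, the slack forces $h$ to exceed $c$. This rules out contact except where $h$ is almost the identity, and that case is excluded by the third update.

\section{Hardness of Any Non-trivial Approximation}

The \emph{gap problem} is as follows. We are given a game, a nonterminal $K$, and an integer $e\geq2$ in binary. We must distinguish $\val(K)\geq1-2^{-e}$ from $\val(K)\leq2^{-e}$.

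\begin{theorem}\label{thm:games}
The gap problem is EXPTIME-hard, already for each fixed $e$.
\end{theorem}

\begin{theorem}\label{thm:mdp}
The gap problem is PSPACE-hard for maximizing 1-RMDPs and for minimizing 1-RMDPs, already for each fixed $e$.
\end{theorem}

By Theorem \ref{thm:upper}, the gap problem is in 2-EXPTIME. In both reductions $f_K$ is a constant $c$. Calls to $K$ allow a grammar of size $O(\log\ell)$ to multiply the distance from $c$ by $2^{-\ell}$, so a binary counter can be stored in the \emph{logarithm} of that distance. The equation for $K$ then balances two tiny quantities against each other, and this pushes $c$ to one end of $[0,1]$.

\appendix

\section{Proofs for Sections 2 and 3}

\begin{proof}[of Proposition \ref{prop:basic}]
Properties (i) and (ii) hold for the zero function and are preserved by $F$. For (ii) and type $\ty Q$ this is because $k_B(k_C(tx))\geq k_B(tk_C(x))\geq tk_B(k_C(x))$. The operator $F$ is monotone on nondecreasing functions, so the iterates increase. They are $1$-Lipschitz, so their limit passes through composition and is a fixed point.

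The map $\alpha\mapsto f_\alpha(0)$ satisfies the Bellman equations, so $\val(\alpha)\leq f_\alpha(0)$. Conversely, $\val(A\beta)\geq f_A^{(j)}(\val(\beta))$ for all $A$ and $\beta$, by induction on $j$. For type $\ty Q$ the induction hypothesis is applied first to $B$ and $C\beta$, and then to $C$ and $\beta$. This gives (iii). \qed
\end{proof}

\begin{proof}[of Lemma \ref{lem:sound}]
We may assume $y>0$. Let $a_A=\min(1,f_A(y)/y)$. Then $a_A=1$ on $U$ and for types $\ty E$ and $\ty T$. For types $\ty R$, $\ty{Max}$ and $\ty{Min}$, $a_A$ is at least the average, maximum or minimum of $a_B$ and $a_C$. For type $\ty Q$, Proposition \ref{prop:basic}(ii) gives $f_A(y)\geq f_B(a_Cy)\geq a_Ca_By$. So $a$ is a pre-fixed point of the system defining $q^U$, and $a\geq q^U$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:slope}]
For $x\geq0$ with $g_A(x)>0$, the \emph{rank} of $(A,x)$ is the number of $B\in V$ with $g_B(x)\geq2g_A(x)$. It is at most $n-1$. We show by induction on $i$ that, at a pair of rank $i$, the upper right Dini derivative of $f_A$ is at most $1-(24(n+1))^{-(i+1)}$. This suffices, because $g_A$ is nonincreasing and $f_A$ is continuous and is constant on $(-\infty,0]$.

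Fix $(A,x_0)$ of rank $i$, and let $\gamma=g_A(x_0)$ and $\beta=(24(n+1))^{-i}$. For $x\geq0$ let
\[
\ex(B,x):=f_B(x)-\max(x,x_0).
\]
Suppose $\ex(B,x)\geq2\gamma$. Then $g_B(x_0)\geq2\gamma$, and $g_B(x)\geq2\gamma+(x_0-x)^+$. Any $B'$ with $g_{B'}(x)\geq2g_B(x)$ is different from $B$ and satisfies $g_{B'}(x_0)\geq g_{B'}(x)-(x_0-x)^+\geq2\gamma$. So $(B,x)$ has rank less than $i$, and the induction hypothesis applies to it.

Call $(B,x)$ \emph{high} if $\ex(B,x)\geq3\gamma$. Since $\ex(B,\cdot)$ is $1$-Lipschitz, a high pair satisfies $f_B(x+\delta)\leq f_B(x)+(1-\beta)\delta$ for $0\leq\delta\leq\gamma$. Call $(B,x)$ \emph{damped} if this holds with $\beta/2$ in place of $\beta$. A pair $(B,x)$ is damped in each of the following cases:
\begin{itemize}
\item $B$ has type $\ty T$;
\item $B$ has type $\ty R$ and one of its children is high at $x$;
\item $B\to B'C'$, and $(C',x)$ or $(B',f_{C'}(x))$ is high.
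\end{itemize}

\emph{Step 1.} Let $\ell=12\gamma/\beta$ and $L=(n+1)\ell$. We find $x_1\in[x_0+3\gamma,x_0+L]$ such that no $g_B(x_1)$ lies in $(0,3\gamma)$.

Cut $[x_0,x_0+L]$ into $n+1$ intervals of length $\ell$. Each $g_B$ is monotone, so on one of these intervals, $J=[p,p+\ell]$, each $B$ is either \emph{big} ($g_B\geq3\gamma$ throughout $J$) or \emph{small} ($g_B<3\gamma$ throughout $J$). Let $x_1=p+\ell-3\gamma$.

Suppose some small $B$ has $f^{(j)}_B(x_1)>x_1$, and choose $B$ and $j$ with $j$ minimal. Every $B'$ with $f^{(j-1)}_{B'}(x_1)>x_1$ is then big. So $B$ does not have type $\ty{Max}$ or $\ty{Min}$, since it would be big itself. It does not have type $\ty E$ either.

We claim that $(B,x)$ is damped for all $x\in[p+3\gamma,x_1]$. This is clear for type $\ty T$, and for type $\ty R$ one child is big. If $B\to B'C'$, then $B'$ or $C'$ is big. If $C'$ is big, we are done. Otherwise $y:=f_{C'}(x)<p+\ell$. If $y\geq p$, then $(B',y)$ is high because $B'$ is big. If $y<p$, then $\ex(B',y)\geq f_B(x)-p>x-p\geq3\gamma$. This proves the claim.

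It follows that $g_B(p+3\gamma)\geq\frac\beta2(\ell-6\gamma)\geq3\gamma$, although $B$ is small. So $g_B(x_1)\leq0$ for all small $B$, as required.

\emph{Step 2.} Let $\omega$ be the continuous function that equals $1$ up to $x_0$, has slope $-1/(2L)$ on $[x_0,x_1]$, and is constant after $x_1$. Thus $\frac12\leq\omega\leq1$. Fix $0<\delta\leq\gamma$ and let $\psi(x)=x+\delta\omega(x)$. This map is increasing, and it is concave on $(-\infty,x_1]$. We show by induction on $j$ that
\begin{equation}\label{eq:conj}
f^{(j)}_B(\psi(x))\leq\psi(f_B(x))\qquad\text{whenever $x\geq0$ and $(B,x)$ is not high.}
\end{equation}
This is clear for $j=0$, and for types $\ty E$ and $\ty T$. If $x\geq x_1$, then $\omega(x)\leq\omega(f_B(x))$, and (\ref{eq:conj}) holds because $f_B$ is $1$-Lipschitz. It also holds if $(B,x)$ is damped, since
\[
\omega(x)-\omega(f_B(x))\leq\frac{\ex(B,x)^+}{2L}\leq\frac{3\gamma}{2L}\leq\frac\beta2\,\omega(x).
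\]
So let $x<x_1$, and suppose that $(B,x)$ is not damped.

For type $\ty{Max}$ neither child is high, and for type $\ty{Min}$ the child attaining the minimum is not high. For $B\to B'C'$, neither $(C',x)$ nor $(B',f_{C'}(x))$ is high. In these cases the induction hypothesis gives (\ref{eq:conj}).

For type $\ty R$ neither child is high. A child $B'$ with $f_{B'}(x)>x_1$ would have $g_{B'}(x_1)>0$, hence $g_{B'}(x_1)\geq3\gamma$. It would then be high, both when $x\geq x_0$ and when $x<x_0$. So both children have values at most $x_1$, and (\ref{eq:conj}) follows from the induction hypothesis and concavity.

Finally, $(A,x_0)$ is not high, and $f_A(x_0)=x_0+\gamma\leq x_1$. So (\ref{eq:conj}) gives $f_A(x_0+\delta)\leq f_A(x_0)+\delta(1-\frac{\gamma}{2L})$, where $\frac\gamma{2L}=\frac{\beta}{24(n+1)}$. \qed
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Let $k$ be the final table. We know that $k\leq f$, and the time bound follows from Proposition \ref{prop:term}. It remains to prove $f\leq k+\epsilon$. Fix $\kappa=2^{-O(n^2)}$ such that $\kappa\leq\kappa_{2n}$, and such that $q^U_A<1$ always implies $q^U_A\leq1-\kappa$.

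\subsection{The point of contact}

For $s\geq0$, let $\varphi_s(y)=y+\lambda y(1-y)+s$. On $[0,1]$ its derivative lies in $[\frac12,\frac32]$. Let $s\geq 0$ be minimal such that
\begin{equation}\label{eq:slide}
f_A(\varphi_s(y))\leq\varphi_s(k_A(y))\qquad\text{for all }A\in V,\ y\in Y.
\end{equation}
The condition is closed, it holds for $s=1$, and it is preserved when $s$ increases. If $s<\lambda$, then $f_A(y)\leq f_A(\varphi_s(y))\leq k_A(y)+2\lambda$ and we are done. So we assume $s\geq\lambda$, and derive a contradiction.

Let $X=\varphi_s(Y)\subseteq[s,1+s]$, and define $h_A:X\to X$ by $h_A(\varphi_s(y))=\varphi_s(k_A(y))$. Extend $h_A$ to $\real$ by rounding $\min(x,1+s)$ up to $X$. Then $h_A$ is nondecreasing and $f_A\leq h_A$. Since no update of the first kind applies:
\begin{itemize}
\item $h_A=1+s$ for type $\ty T$, and $h_A(x)\geq\min(x,1+s)$ for type $\ty E$;
\item $h_A\geq F(h)_A$ for types $\ty Q$, $\ty{Max}$ and $\ty{Min}$;
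\item for type $\ty R$,
\begin{equation}\label{eq:slack}
h_A\geq\tfrac12(h_B+h_C)+\tfrac\lambda9(h_B-h_C)^2-2\eta.
\end{equation}
\end{itemize}
For (\ref{eq:slack}) we used $\varphi_s(\frac{u+v}2)=\frac12(\varphi_s(u)+\varphi_s(v))+\frac\lambda4(u-v)^2$ and the bound on $\varphi_s'$.

There are finitely many conditions in (\ref{eq:slide}), so one of them fails for every smaller $s$. Thus there are $A^*\in V$, $x^*\in X$ and $c\in[s,1]$ with
\begin{equation}\label{eq:touch}
f_{A^*}(x^*)=h_{A^*}(x^*)=c,\qquad f_{A^*}(x^*-t)>c-t\quad\text{for }0<t\leq s.
\end{equation}

\subsection{Choice of scales}

Let $A$ have type $\ty R$. For $b>0$, let $x_A(b)$ be the largest $x\in X$ with $h_A(x)<c+b$, and let
\[
\Delta_A(b)=c-\min\{h_B(x_A(b)),h_C(x_A(b))\}.
\]
If there is no such $x$, let $\Delta_A(b)=\infty$. Then $\Delta_A$ is nonincreasing.

Let $w_i=\lambda^{M^i}$. Say that $A$ \emph{spoils} $i$ if $\Delta_A(w_{i+1})>w_{i+1}$ and $\Delta_A(w_i)<w_i$. In that case $\Delta_A(w_{i'})>w_{i'}$ for all $i'>i$, so $A$ spoils no later index. Hence some $i\leq n$ is not spoiled by any $A$. Put $w=w_i$ and $\sigma=w_{i+1}=w^M$. Then $\eta\leq\sigma/4$, and
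\begin{equation}\label{eq:gap}
\Delta_A(b)\leq\sigma\ \text{ or }\ \Delta_A(b)\geq w,\qquad\text{for all $A$ of type $\ty R$ and }b\in[\sigma,w].
\end{equation}
We now define:
\begin{gather*}
r=\lambda w^2/50,\qquad c^-=c-r,\qquad c^+=c+r,\qquad \tau_0=\kappa r/2,\\
N=n3^{n+1},\qquad\mu=\tau_0/N,\qquad H=\lceil5nN\ln(1/\mu)/\kappa\rceil,\\
a_*=4^{-2^n},\qquad\tau_{j+1}=(a_*/4)^H\tau_j,\qquad\tau^*=\tau_{n+1}.
\end{gather*}
Note that $c^-\geq0$ and $\tau_0\leq r\leq w\leq s$. Since $w\leq\lambda\leq\frac12$, we have $H\leq2^{O(n^2)}\log(1/w)$, and hence $\log(1/\tau^*)\leq2^{O(n^2)}\log(1/w)$. We choose the constant $C$ so that
\begin{equation}\label{eq:sigma}
\sigma\leq a_*^2\tau^*/4 .
\end{equation}

The first lemma says that an excess over $c$ survives a random choice.

\begin{lemma}\label{lem:random}
Let $A$ have type $\ty R$, let $b\in[\sigma,\tau_0]$, and suppose $f_A(x)\geq c-3r$. If a child $B$ of $A$ has $h_B(x)\geq c+4b$, then $h_A(x)\geq c+b$.
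\end{lemma}

\begin{proof}
Suppose $h_A(x)<c+b$, and let $x'=x_A(b)$. Then $h_A(x')<c+b$, $h_B(x')\geq c+4b$ and $f_A(x')\geq c-3r$. If $\Delta_A(b)\leq\sigma$, then (\ref{eq:slack}) gives $h_A(x')\geq c+2b-\sigma/2-2\eta\geq c+b$. Otherwise, by (\ref{eq:gap}), the values of $h$ for the two children differ by at least $w$ at $x'$. Since $h\geq f$, (\ref{eq:slack}) gives
\[
h_A(x')\geq f_A(x')+\lambda w^2/9-2\eta\geq c+2r-2\eta\geq c+b.
\]
Both cases contradict $h_A(x')<c+b$. \qed
\end{proof}

\subsection{Short derivations}

Call $x\geq0$ \emph{far} if $x\notin(c^-,c^+]$. The \emph{stage} $\rho(A,x)$ is the least $j$ with $f^{(j)}_A(x)>c^-$. It is nonincreasing in $x$, it is at least $1$, and it is finite exactly when $f_A(x)>c^-$.

Let $(A,x)$ have finite stage $j$. For type $\ty{Min}$ both children have smaller stage at $x$. For types $\ty{Max}$ and $\ty R$ at least one child does. For $A\to BC$, put $y=f_C(x)$. There are three cases.
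\begin{itemize}
\item[(Q1)] $f^{(j-1)}_C(x)\leq c^-$. Then $\rho(B,x')<j$ for $x'=\min(y,c^-)$.
\item[(Q2)] $f^{(j-1)}_C(x)>c^-$ and $y>c^+$. Then $\rho(B,x')<j$ for $x'=y$.
\item[(Q3)] $f^{(j-1)}_C(x)>c^-$ and $y\leq c^+$. Then $\rho(C,x)<j$ and $\rho(B,c^+)<j$.
\end{itemize}
Let $D(x)=r$ for $x\leq c^+$, and $D(x)=(1-\kappa)r$ for $x>c^+$. In cases (Q1) and (Q2) the point $x'$ is far, and for all $u\geq0$,
\begin{equation}\label{eq:shadow}
h_A(x-D(x)-u)\geq h_B(x'-D(x')-u).
\end{equation}
To see this, it is enough to check that $f_C(x-D(x)-u)\geq x'-D(x')-u$. If $D(x')\geq D(x)$, this holds because $f_C$ is $1$-Lipschitz. Otherwise $x\leq c^+<x'=f_C(x)$, and it follows from Theorem \ref{thm:slope}.

Call $B$ \emph{$(a,\tau)$-responsive} if $h_B(c+b/a)\geq c+b$ for all $b\in[\sigma,\tau]$. This property becomes weaker when $a$ or $\tau$ decreases.

\begin{lemma}\label{lem:far}
Let $\tau\in[\tau_n,\tau_0]$. Let $x$ be far, and let $(A,x)$ have finite stage. Suppose that every $B$ with $\rho(B,c^+)<\rho(A,x)$ is $(a_*,\tau)$-responsive. Then
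\[
h_A(x-D(x))\geq c+(a_*/4)^H\tau .
\]
\end{lemma}

\begin{proof}
We build a tree of pairs, bound its height by a cycle decomposition in the style of \cite{EM79}, and then argue by induction on the tree.

\emph{Cycles.} Form a graph on $V$ whose edges are labelled by maps. Types $\ty R$, $\ty{Max}$ and $\ty{Min}$ have an edge to each child, labelled by the identity. A nonterminal with rule $\to BC$ has an identity edge to $C$, and two edges to $B$, labelled $f_C$ and $\min(f_C,c^-)$. For a closed walk $\pi$ of length at most $n$, with a specified starting point, let $F_\pi$ be the composition of its labels.

Either $F_\pi$ is the identity, or it is the minimum of some $f_\alpha$, $1\leq|\alpha|\leq n$, and a constant (possibly $\infty$). In the second case let $\theta_\pi\leq1$ be its least fixed point. By Corollary \ref{cor:words},
\begin{equation}\label{eq:cycle}
F_\pi(y)>y\quad\Longrightarrow\quad y<\theta_\pi\ \text{ and }\ \theta_\pi-F_\pi(y)\leq(1-\kappa)(\theta_\pi-y).
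\end{equation}
The \emph{marks} of a nonterminal are $c^-$ and those $\theta_\pi$, for walks $\pi$ starting at that nonterminal, which are far. There are at most $N$ walks, and at most $N$ pairs of a nonterminal and one of its marks.

\emph{The tree.} Start at $(A,x)$. On arriving at a pair $(B,y)$ we first \emph{jump}: as long as $B$ has a mark in $(y,y+\mu]$, we replace $y$ by such a mark. The result is a node of the tree. Nodes of type $\ty E$ or $\ty T$ are leaves. From other nodes we \emph{move}, to pairs of smaller stage:
\begin{itemize}
\item to both children for type $\ty{Min}$, and to one child for types $\ty{Max}$ and $\ty R$;
\item to the left child at $x'$ in cases (Q1) and (Q2);
\item to the right child, at the same position, in case (Q3).
\end{itemize}
Each move follows an edge of the graph. All positions are far. A jump does not increase the stage, and it does not cross $(c^-,c^+]$ because $\mu<2r$.

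Stages decrease along a branch. So when a branch returns to a nonterminal, it arrives at a position strictly larger than that of the previous node with this nonterminal. In particular each mark of each nonterminal is jumped to at most once, and the jumps along a branch have total length at most $N\mu=\tau_0$.

\emph{Height.} Cut a branch into blocks of $n$ moves, and choose a closed walk in each block. At most $N$ blocks contain a jump. In at most $n$ blocks the walk starts at position exactly $c^-$.

In any other block the walk $\pi$ leads from some $y$ to $F_\pi(y)>y$, and we claim that $\theta_\pi-y>\mu$. If $\theta_\pi$ is a mark, this holds because jumping has finished. If it is not, then $y<c^-<\theta_\pi$, and the claim holds because $c^-$ is a mark. By (\ref{eq:cycle}) and the growth of positions, each $\pi$ is therefore used in at most $1+\ln(1/\mu)/\kappa$ such blocks. Adding up, the tree has height at most $H$.

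\emph{Induction.} Let $(B,y)$ be a node whose subtree has height $\ell$. Let $u\leq\tau_0$ be the total length of the jumps made up to and including this node, and let $\hat y=y-D(y)-u$. Jumps do not change $\hat y$. We show that
\[
h_B(\hat y)\geq c+b_\ell,\qquad\text{where }b_\ell:=(a_*/4)^\ell\tau\in[\sigma,\tau].
\]
For type $\ty T$ we have $h_B=1+s\geq c+\tau_0$. For type $\ty E$, finite stage and farness imply $y>c^+$. So $\hat y\geq c+\kappa r-\tau_0=c+\tau_0$, and $h_B(\hat y)\geq c+\tau_0$.

Types $\ty{Max}$ and $\ty{Min}$ are immediate. For type $\ty R$ we have $f_B(\hat y)\geq f_B(y)-2r>c-3r$, and we apply Lemma \ref{lem:random}. Cases (Q1) and (Q2) follow from (\ref{eq:shadow}).

In case (Q3), with $B\to B'C'$, the induction hypothesis gives $h_{C'}(\hat y)\geq c+b_{\ell-1}$. Also $\rho(B',c^+)<\rho(A,x)$, so $B'$ is $(a_*,\tau)$-responsive. Hence $h_B(\hat y)\geq h_{B'}(c+b_{\ell-1})\geq c+a_*b_{\ell-1}\geq c+b_\ell$.

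At the root, $\hat y=x-D(x)$. \qed
\end{proof}

\begin{lemma}\label{lem:near}
Every $A$ with $f_A(c^+)>c^-$ is $(a_*,\tau_n)$-responsive.
\end{lemma}

\begin{proof}
List the distinct finite values of $\rho(\cdot,c^+)$ in increasing order. There are at most $n$ of them. Let $a_0=1$ and $a_i=a_{i-1}^2/4$, so that $a_n\geq a_*$. We show that if $\rho(A,c^+)$ is the $i$'th value, then $A$ is $(a_i,\tau_i)$-responsive. By induction, all nonterminals of smaller stage at $c^+$ are $(a,\tau)$-responsive, where $a=a_{i-1}$ and $\tau=\tau_{i-1}$.

Types $\ty E$ and $\ty T$ are $(1,\tau_0)$-responsive, and types $\ty{Max}$ and $\ty{Min}$ are $(a,\tau)$-responsive. For type $\ty R$ we have $f_A(c)>c-2r$, so Lemma \ref{lem:random} shows that $A$ is $(a/4,\tau/4)$-responsive.

For type $\ty Q$, consider the three cases at $x=c^+$. In case (Q3) both children are $(a,\tau)$-responsive, so $A$ is $(a^2,a\tau)$-responsive. In cases (Q1) and (Q2), note that $c^+-D(c^+)=c$. Then (\ref{eq:shadow}) and Lemma \ref{lem:far}, applied to $(B,x')$, give $h_A(c)\geq c+\tau_i$.

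In every case $A$ is $(a_i,\tau_i)$-responsive. \qed
\end{proof}

\subsection{The contradiction}

Lemmas \ref{lem:far} and \ref{lem:near} together give, for every $B\in V$:
\begin{itemize}
\item[(F)] If $y$ is far and $f_B(y)>c^-$, then $h_B(y)\geq c+\tau^*$.
\item[(N)] If $f_B(c^+)>c^-$, then $h_B(c+b/a_*)\geq c+b$ for all $b\in[\sigma,\tau^*]$.
\end{itemize}
Let $S=\{B\mid f_B(c^-)\leq c^-\}$. Since $c^-$ is far, (F) shows that
\begin{equation}\label{eq:S}
h_B(c^-)<c+\tau^*\quad\Longrightarrow\quad B\in S .
\end{equation}
From now on let $b=\sigma/a_*$. By (\ref{eq:sigma}), both $4b$ and $b/a_*$ are at most $\tau^*$.

Consider the point of contact (\ref{eq:touch}). By (F), $x^*\in(c^-,c^+]$. By (N), applied with $\sigma$, we have $h_{A^*}(c+b)>c$, so $x^*<c+b$. By (\ref{eq:S}), $A^*\in S$. If $x^*\leq c$, then $t=x^*-c^-$ gives $f_{A^*}(x^*-t)\leq c^-\leq c-t$, contrary to (\ref{eq:touch}). Hence
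\[
c<x^*<c+b .
\]
Let $U=\{B\mid h_B(x^*)\geq x^*\}$ and $q=q^U$. This $U$ is the set used by the third update at the grid point $\varphi_s^{-1}(x^*)$. That update no longer applies, so $q_B\leq1-\kappa$ for all $B\notin U$. The set $U$ contains all nonterminals of types $\ty E$ and $\ty T$, and $A^*\notin U$. By (\ref{eq:S}), every $B\notin U$ lies in $S$.

We show by induction on $j$ that
\begin{equation}\label{eq:window}
f^{(j)}_B(c^-+z)\leq c^-+q_Bz\qquad\text{for all }B\in S,\ 0\leq z\leq x^*-c^- .
\end{equation}
This is clear for $j=0$. It holds for $B\in S\cap U$, because then $q_B=1$ and $f_B$ is $1$-Lipschitz. It is also clear if $f_B(x^*)\leq c^-$. So let $B\notin U$ and $f_B(x^*)>c^-$. Note that $h_B(x^*)<c+b$.
\begin{itemize}
\item Type $\ty{Max}$. Both children are outside $U$, and hence in $S$.
\item Type $\ty{Min}$. Some child $B'$ has $q_{B'}=q_B<1$. It is outside $U$, and hence in $S$.
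\item Type $\ty R$. By Lemma \ref{lem:random}, both children have $h$-value below $c+4b$ at $x^*$. By (\ref{eq:S}), both are in $S$.
\item Type $\ty Q$, with $B\to B'C'$. Let $y=f_{C'}(x^*)$. Then $f_{B'}(y)>c^-$ and
\[
h_{B'}(y)\leq h_{B'}(h_{C'}(x^*))<c+b .
\]
By (F), $y\in(c^-,c^+]$. So $B'\in S$ by (\ref{eq:S}). Moreover (N) applies to $B'$, and it forces $h_{C'}(x^*)<c+b/a_*$. So $C'\in S$ by (\ref{eq:S}).
\end{itemize}
In each case (\ref{eq:window}) follows from the induction hypothesis and the equation for $q_B$.

Now take $B=A^*$ and $z=x^*-c^->r$ in (\ref{eq:window}), and let $j\to\infty$. We get
\[
c=f_{A^*}(x^*)\leq x^*-\kappa r<c+b-\kappa r<c ,
\]
since $b\leq\tau_0<\kappa r$. This contradiction proves Theorem \ref{thm:upper}. \qed

\section{Proofs for Section 5}

We allow long rules and multi-way choices, and we write $\coin(\alpha,\beta)$ for a fair random choice between two words. Both constructions use a symbol $E$ of type $\ty E$, a target $T$, and a symbol $Z\to\coin(Z,Z)$, for which $f_Z=0$. The start symbol has the rule $K\to OZ$, where $O$ is defined below. Hence $f_K$ is a constant $c$, and
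\begin{equation}\label{eq:loop}
c=\val(K)=f_O(0).
\end{equation}
We measure values relative to $c$, and write $\hat f_\alpha(z)=f_\alpha(c+z)-c$ for $c+z\in[0,1]$.

Let $D_0=E$ and $D_1\to\coin(E,K)$. By repeated doubling, $D_{\ell+\ell'}\to D_\ell D_{\ell'}$, we obtain any $D_\ell$ with $O(\log\ell)$ rules. Then
\[
\hat f_{D_\ell}(z)=2^{-\ell}z,\qquad\hat f_{D_\ell T}=2^{-\ell}(1-c),\qquad\hat f_{D_\ell Z}=-2^{-\ell}c .
\]
All indices $\ell$ below have polynomially many bits. Let $\delta=2^{-e}$.

\begin{proof}[of Theorem \ref{thm:games}]
A \emph{countdown game} consists of a finite set of states, moves $(v,w,v')$ with weights $w\geq1$, an initial state $v_0$, and a number $J\geq1$. Numbers are in binary. Play starts at $(v_0,0)$. At $(v,j)$, player 1 chooses the weight $w$ of some move from $v$. Player 2 chooses a move $(v,w,v')$, and play continues from $(v',j+w)$. Player 1 wins if the counter ever equals $J$. Deciding the winner is EXPTIME-complete \cite{JSL08}.

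Let $p=e+3$, $b=2p$, $\omega=2^{-(bJ-p)}$ and $\Lambda=2^{-2bJ}$. We add the following nonterminals.
\begin{itemize}
\item At $W$, Max chooses between $K$ and $\coin(E,D_{bJ-p}T)$.
\item At $S_v$, Max chooses between $W$ and the words $D_{bw}S_{v,w}D_{bw}$, where $w$ ranges over the weights of moves from $v$.
\item At $S_{v,w}$, Min chooses some $S_{v'}$ such that $(v,w,v')$ is a move.
\item $O\to\coin(S_{v_0},D_{2bJ}Z)$.
\end{itemize}
Represent the counter value $j$ by $z_j=-2^{-bj}c$. Put $\Phi_v(j)=\hat f_{S_v}(z_j)$ and
\[
G(j)=\hat f_W(z_j)=\tfrac12\max\{0,\ \omega(1-c)-2^{-bj}c\}\leq\omega/2 .
\]
The fixed point equations give
\begin{equation}\label{eq:count}
\Phi_v(j)=\max\Big\{G(j),\ \max_w\ 2^{-bw}\min_{(v,w,v')}\Phi_{v'}(j+w)\Big\}.
\end{equation}
Since $c+z_0=0$, equation (\ref{eq:loop}) says that $\Phi_{v_0}(0)=\Lambda c$.

Suppose that player 1 wins and that $c\leq1-\delta$. Then $2^{-bJ}=2^{-p}\omega\leq\omega(1-c)/2$, so $G(J)\geq\omega\delta/4$. Following a winning strategy in (\ref{eq:count}) gives
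\[
\Phi_{v_0}(0)\geq2^{-bJ}\omega\delta/4=2\Lambda>\Lambda c ,
\]
a contradiction. So if player 1 wins, then $c>1-\delta$.

Suppose that player 2 wins and that $c\geq\delta$. For $j<J$ we have $2^{-bj}c\geq2^p\omega c\geq\omega$, so $G(j)=0$. The numbers $\Phi_v(j)$ are bounded, so taking suprema in (\ref{eq:count}) shows that all of them are at most $\omega/2$. By downward induction on $j$, every position $(v,j)$ with $j<J$ that is won by player 2 satisfies $\Phi_v(j)\leq2^{-b(J+1-j)}\omega/2$. Hence
\[
\Phi_{v_0}(0)\leq2^{-b(J+1)}\omega/2=2^{-p-1}\Lambda<\Lambda c ,
\]
a contradiction. So if player 2 wins, then $c<\delta$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:mdp}]
A \emph{subset-sum game} has $m$ rounds and a number $J\geq1$. In round $i$, a specified player, existential or universal, picks one of two natural numbers $u_i,v_i$. The existential player wins if the chosen numbers sum to $J$. Deciding the winner is PSPACE-complete \cite{FJ15}.

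Let $I$ be the largest of the $u_i$ and $v_i$, let $b=2e+m+1$, and let $\Lambda=2^{-b(mI+J)}$. For $i\leq m$, the nonterminal $S_i$ has the two rules
\[
S_i\to D_{b(I-w)}\,S_{i+1}\,D_{2bw},\qquad w\in\{u_i,v_i\}.
\]
The choice is made by Max in existential rounds, and by a fair coin in universal rounds. Finally,
\[
S_{m+1}\to\coin(E,D_{2bJ}Z),\qquad O\to\coin(S_1,D_{b(mI+J)-e}T).
\]
This is a maximizing 1-RMDP. Let $\Phi=\hat f_{S_1}(-c)$. Unfolding the equations, $\Phi$ is the maximal expected payoff in the $m$-round game against a random opponent, where a play with sum $j$ pays
\[
2^{-b(mI-j)}\cdot\tfrac12\big(-2^{-2bj}c-2^{-2bJ}c\big)
=-\tfrac12c\Lambda\big(2^{b(j-J)}+2^{-b(j-J)}\big).
\]
This payoff equals $-c\Lambda$ if $j=J$, and it is at most $-2^{b-1}c\Lambda$ otherwise. Equation (\ref{eq:loop}) says that $\Phi+2^e\Lambda(1-c)=0$.

If the existential player wins, then $\Phi=-c\Lambda$. So $c=2^e(1-c)$, and $c\geq1-\delta$. Otherwise every strategy misses $J$ with probability at least $2^{-m}$, and $\Phi\leq-2^{2e}c\Lambda$. Then $2^{2e}c\leq2^e(1-c)$, and $c\leq\delta$.

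For minimizing 1-RMDPs, interchange $T$ and $Z$ in all the rules above except that of $Z$ itself, and give the choices of Max to Min. The functions $x\mapsto1-f_A(1-x)$ of the new process satisfy the equations used above. The analysis used only these equations, so it applies to $1-\val(K)$. \qed
\end{proof}

\end{document}
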